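\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathcal]{euscript}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}} \newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}} \newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}} \newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}} \newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}} \newcommand{\cS}{\mathcal{S}}
\newcommand{\kan}{\mathfrak{K}} \newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}} \newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}} \newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}} \newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\PGL}{\mathrm{PGL}} \newcommand{\SL}{\mathrm{SL}}
\newcommand{\Spin}{\mathrm{Spin}}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id} \DeclareMathOperator{\Sym}{Sym}

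\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Simple structurable algebras in characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite-dimensional simple structurable algebras over an algebraically closed field of characteristic $3$, the odd characteristic not covered by the work of Allison, Smirnov and Stavrova. Besides the six classical classes, there is a one-parameter family of commutative algebras of dimension $3$ which are not Jordan algebras, there is one algebra of dimension $8$, and there is nothing else. The Kantor construction applied to the $8$-dimensional algebra gives Brown's simple Lie algebra of dimension $29$.
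\end{abstract}

\maketitle

\section{Introduction}

A structurable algebra $\cA$, with space of skew elements $\cS$, gives rise to a Kantor pair $(\cA,\cA)$ and to a $5$-graded Lie algebra
$$\kan(\cA)=\cS_{-2}\oplus\cA_{-1}\oplus\kan(\cA)_0\oplus\cA_1\oplus\cS_2 .$$
The finite-dimensional central simple structurable algebras fall into six classes if the characteristic is not $2$, $3$ or $5$, by the theorem of Allison \cite{Al78} and Smirnov \cite{Smi92}. Stavrova \cite{Sta17} treated characteristic $5$. Using the classification of modular simple Lie algebras, she proved that $\kan(\cA)$ is of Chevalley type, and she determined the gradings that occur.

Gradings and automorphisms of structurable algebras and of their Kantor systems are being studied class by class along this list, with only characteristic $2$ excluded \cite{AC18,AC20,ACD26}. In \cite{AC20}, Aranda-Orna and C\'ordova-Mart\'inez found that characteristic $3$ is special already for Hurwitz algebras. In that characteristic structurable algebras are defined \cite{AF93} and the Kantor construction works \cite{CE26}, but as far as we know it has been open whether the six classes contain all simple algebras. Two of the usual tools are missing: the elements of $\cA_{\pm1}$ need not exponentiate to automorphisms of $\kan(\cA)$, and the simple Lie algebras are not classified. We show that the six classes do not suffice, and we complete the list.

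\begin{theorem}\label{th:main}
Over an algebraically closed field $\FF$ of characteristic $3$, every finite-dimensional simple structurable algebra is isomorphic to one of the following:
\begin{itemize}
\item[(1)] a simple associative algebra with involution;
\item[(2)] a simple Jordan algebra with the identity involution;
\item[(3)] the algebra of a nondegenerate hermitian form over an algebra in \textup{(1)};
\item[(4)] the tensor product of the Cayley algebra and a Hurwitz algebra;
\item[(5)] the matrix algebra of a nondegenerate admissible datum;
\item[(6)] the Smirnov algebra;
\item[(7)] a commutative algebra $\cJ_\mu$, with the identity involution, basis $\{1,x,y\}$ and
\begin{align*}
x^2&=y,& xy&=1,& y^2&=\mu x &&(\mu\in\FF,\ \mu\neq1),\\
x^2&=y,& xy&=0,& y^2&=1 &&(\mu=\infty);
\end{align*}
\item[(8)] the $8$-dimensional matrix algebra $\cB$ defined by the cubic forms
$$N=\xi_0^2\xi_2+\xi_0\xi_1^2,\qquad N'=\eta_0^2\eta_2-\eta_0\eta_1^2,$$
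written in dual coordinates on $\FF^3$ and its dual space.
\end{itemize}
The algebras in \textup{(7)} and \textup{(8)} are simple, structurable and pairwise nonisomorphic, and they do not belong to the classes \textup{(1)--(6)}.
\end{theorem}

No nondegeneracy hypothesis is made on the algebra. The central step for $\cS\neq0$ is to prove that the Jordan pair $(\cS,\cS)$ is simple. This makes it possible to apply Brown's classification of Freudenthal triple systems in characteristic $3$ \cite{Bro84}, in the form given by Elduque \cite{Eld06}, which is the closest earlier result. Brown's list contains an exceptional triple system of dimension $8$. What is new in (8) is the existence and uniqueness of an exceptional algebra, and we prove both directly.

\smallskip

Unless we say otherwise, $\FF$ is algebraically closed of characteristic $3$ and all vector spaces are finite-dimensional.

\smallskip

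The sections are arranged as follows.

Section~\ref{s:defs} contains the definitions and the results that we quote.

In Section~\ref{s:general} we construct an action of $\PGL_2$ on $\kan(\cA)$ and prove that $(\cS,\cS)$ is simple.

Section~\ref{s:examples} deals with the algebras $\cJ_\mu$ and $\cB$. The classification is proved in Section~\ref{s:class}, separately for $\dim\cS=0$, $\dim\cS=1$ and $\dim\cS\geq2$. The Lie algebras of the new examples are discussed in Section~\ref{s:lie}.

\section{Definitions and preliminaries}\label{s:defs}

\subsection{Structurable algebras and the Kantor construction}

Let $\cA$ be a unital algebra with an involution $x\mapsto\bar x$, which may be the identity. Write $\cA=\cH\oplus\cS$ for the decomposition into hermitian and skew elements, $L_x,R_x$ for the multiplication operators, and $(x,y,z)=(xy)z-x(yz)$. Put
$$V_{x,y}z=\{x,y,z\}=(x\bar y)z+(z\bar y)x-(z\bar x)y,\qquad U_xy=\{x,y,x\},$$
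and $\psi(x,y)=x\bar y-y\bar x$. Ideals are required to be stable under the involution.

\begin{df}[{\cite[\S5]{AF93}, \cite[Definition 3.1]{CE26}}]
The algebra $\cA$ is \emph{structurable} if, for all $x,y,z,w\in\cA$ and $s\in\cS$,
\begin{gather}
[V_{x,y},V_{z,w}]=V_{V_{x,y}z,w}-V_{z,V_{y,x}w},\label{S1}\\
(s,x,y)=-(x,s,y)=(x,y,s).\label{S2}
\end{gather}
\end{df}

Identity \eqref{S1} says that each $\Delta_{x,y}=(V_{x,y},-V_{y,x})$ is a derivation of the pair $(\cA,\cA)$ with its triple products. Identity \eqref{S2} is equivalent to
\begin{equation}\label{S2bis}
s(xy)=(sx+xs)y-x(sy),\qquad (xy)s=x(sy+ys)-(xs)y .
\end{equation}
It implies $L_sR_s=R_sL_s$ and $L_{st+ts}=L_sL_t+L_tL_s$ for $s,t\in\cS$.

\begin{remark}
If $6$ is invertible, \eqref{S2} follows from \eqref{S1}. In characteristic $3$ it has to be imposed. Consider the Jordan algebra $\FF1\oplus\cS$ of a nondegenerate symmetric form, $\dim\cS\ge2$, with the involution which is $-1$ on $\cS$. Here $V_{1,s}=V_{s,1}=0$ and $V_{s,t}=-L_{st}-[L_s,L_t]$, so \eqref{S1} holds. But $(s,s,t)\neq0$ in general.
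\end{remark}

For structurable $\cA$, the Lie algebra $\fg=\kan(\cA)=\bigoplus_{i=-2}^2\fg_i$ is defined in characteristic $3$ by \cite[\S3]{CE26}. Its components are copies $\fg_{\pm1}=\cA_{\pm1}$ of $\cA$, copies $\fg_{\pm2}=\cS_{\pm2}$ of $\cS$, and $\fg_0=[\fg_1,\fg_{-1}]$, which acts faithfully on $\fg_1\oplus\fg_{-1}$. For $\sigma=\pm1$,
$$[x_\sigma,y_\sigma]=\psi(x,y)_{2\sigma},\quad [s_{2\sigma},x_{-\sigma}]=(sx)_\sigma,\quad [[x_\sigma,y_{-\sigma}],z_\sigma]=\{x,y,z\}_\sigma .$$
There is an automorphism $\theta$ of order $2$ with $\theta(x_i)=x_{-i}$ for $i\neq0$.

Put $d_x=[x_1,1_{-1}]$. For $h\in\cH$ we have $V_{h,1}=V_{1,h}=L_h$. For $s\in\cS$, since $2=-1$, we have $V_{s,1}=-V_{1,s}=\ad s$, where $\ad s=L_s-R_s$. Therefore
\begin{equation}\label{eq:d}
\theta d_h=-d_h,\quad [d_h,t_2]=(ht+th)_2,\quad \theta d_s=d_s,\quad [d_s,t_2]=[s,t]_2 .
\end{equation}
Letting $[[s_2,t_{-2}],s_2]$ act on $\fg_{-1}$, we get
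\begin{equation}\label{eq:sts}
[[s_2,t_{-2}],s_2]=2(sts)_2,\qquad L_{sts}=L_sL_tL_s .
\end{equation}
So $(\cS,\cS)$ is a special Jordan pair, with $Q_st=sts$.

\subsection{Matrix algebras and the other classical examples}\label{ss:classical}

A \emph{datum} consists of vector spaces $J,J'$, a bilinear map $T\colon J\times J'\to\FF$, and symmetric bilinear maps $J\times J\to J'$ and $J'\times J'\to J$, both written $\times$. Put $a^\#=\frac12a\times a$. The \emph{matrix algebra} of the datum is $\FF\oplus J\oplus J'\oplus\FF$, with the involution that exchanges the two scalar entries and the product
\begin{multline}\label{eq:matrix}
(\alpha,j,j',\beta)(\gamma,l,l',\varepsilon)=\\
\bigl(\alpha\gamma+T(j,l'),\ \alpha l+\varepsilon j+j'\times l',\ \gamma j'+\beta l'+j\times l,\ \beta\varepsilon+T(l,j')\bigr).
\end{multline}
The datum is \emph{nondegenerate} if $T$ is. Given a nondegenerate $T$, cubic forms $N$ on $J$ and $N'$ on $J'$ define a datum by
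$$T(b,a^\#)=\partial_bN(a),\qquad T(a'^{\#},b')=\partial_{b'}N'(a').$$
A datum is \emph{admissible} if it is defined by cubic forms that satisfy the adjoint identities $a^{\#\#}=N(a)a$ and $a'^{\#\#}=N'(a')a'$. The standard examples come from Jordan algebras of degree $3$; see \cite[\S8]{Al78}, and \cite{Sme25} for a theory over rings.

We refer to \cite[\S8]{Al78} and \cite{AC18} for the classes (3), (4) and (6). These algebras have models over $\ZZ[\frac12]$, so they are structurable in characteristic $3$. Those in (4) and (6) are simple (see \cite{AC18}), and their skew elements generate a nonassociative subalgebra.

An algebra in (3) has the form $\cE\oplus W$. Here $\cE$ is a simple associative algebra with involution and contains $\cS$, we have $\cE W+W\cE\subseteq W$, and the product $W\times W\to\cE$ is the hermitian form. It is simple if $\cS\neq0$. Indeed, a proper ideal meets $\cE$ trivially, so it consists of hermitian elements. Its projection to $\cE$ is then an ideal of hermitian elements, hence zero. So the ideal lies in the radical of the form.

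\subsection{Lie algebras and Jordan pairs}\label{ss:quoted}

A Lie algebra is of \emph{Chevalley type} if it is the quotient by its center of the Lie algebra of a simply connected simple algebraic group of type other than $G_2$. It has a nondegenerate invariant form, which pairs opposite root spaces. Unless it is $\mathfrak{psl}_3$, the identity component of its automorphism group is the adjoint group \cite{Ste61}.

The \emph{Brown algebra} \cite{Bro82} is a simple $\ZZ_2$-graded Lie algebra of dimension $29$. Its even part is $\mathfrak{so}_7$ and its odd part is the spin module \cite[\S3]{Eld07}. The bracket is defined there by invariant forms, so $\Spin_7$ acts by automorphisms.

\begin{theorem}[Brown, Elduque]\label{th:brown}
Let $\fg$ be a simple Lie algebra with a $\ZZ_2$-grading whose even part is a direct sum of ideals $\mathfrak{sl}_2\oplus\fc$, and whose odd part is a nonzero direct sum of natural $\mathfrak{sl}_2$-modules. Then $\fg$ is of Chevalley type, or has dimension $10$, or is the Brown algebra.
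\end{theorem}

Such a $\fg$ is the Lie algebra of a simple symplectic triple system \cite[Theorem 2.9]{Eld06}. These systems and their Lie algebras are listed in \cite[Theorem 2.32]{Eld06} and the remark after it, on the basis of \cite{Bro84}.

\begin{theorem}[Block \cite{Blo69}]\label{th:block}
Let $\fp$ be a nonabelian Lie algebra which has no proper nonzero ideal stable under a given set of derivations. Then $\fp\cong\fp'\otimes\cO$, where $\fp'$ is simple and $\cO=\FF[X_1,\dots,X_m]/(X_1^3,\dots,X_m^3)$, $m\geq0$, is the centroid of $\fp$.
\end{theorem}

For Jordan pairs we use the Peirce decomposition and the classification in \cite[\S\S5, 17]{L75}. In particular, a simple Jordan pair $(P^+,P^-)$ contains a nonzero idempotent $(e,f)$ with $Q_eP^-=\FF e$ and $Q_fP^+=\FF f$.

Finally, a rational $\SL_2$-module with weights in $\{0,\pm2\}$ is a direct sum of trivial and adjoint modules, because the Weyl modules of highest weights $0$ and $2$ are simple \cite[II.2]{Jan03}.

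\section{Generalities on simple structurable algebras}\label{s:general}

In this section $\cA$ is a simple structurable algebra and $\fg=\kan(\cA)$.

\subsection{On the Lie algebra and its automorphisms}

\begin{lemma}\label{le:simple}
The Lie algebra $\fg$ is simple. If $\cS\neq0$, then $\fg_2$ is an irreducible $\fg_0$-module and $\cA=\cS\cA$.
\end{lemma}
\begin{proof}
The components of top degree of the elements of an ideal span a graded ideal of the same dimension. So it suffices to consider a graded ideal $I\neq0$. The spaces $I^\pm=\{x\mid x_{\pm1}\in I\}$ are not both zero. They are stable under $L_\cH$, and under the involution because $\bar x=2x-\{x,1,1\}$. Moreover $L_\cS I^\pm\subseteq I^\mp$. Hence $I^++I^-$ is an ideal, and it equals $\cA$. Since $\{1,h,1\}=h$ for $h\in\cH$, we have $I^+\cap\cH=I^-\cap\cH$. Thus $1\in I^\pm$, so $d_1\in I$ and $I=\fg$.

The ideal generated by a $\fg_0$-submodule $M\subseteq\fg_2$ has components $M$ in degree $2$ and $[\fg_{-1},M]$ in degree $1$. This gives the last assertion.
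\end{proof}

\begin{proposition}\label{pr:pgl}
There is a homomorphism of algebraic groups $\PGL_2\to\Aut(\fg)$ under which $\mathrm{diag}(t,1)$ acts on $\fg_i$ as $t^i$.
\end{proposition}
\begin{proof}
The elements $e=1_1$, $f=1_{-1}$ and $d_1=[e,f]$ span a subalgebra $\fa\cong\mathfrak{sl}_2$. Identify $\PGL_2$ with $\Aut(\fa)$, and let $w=\theta|_\fa$. We first make the vector space $\fg$ into a rational $\PGL_2$-module in which the Lie algebra acts by $\ad$, the torus gives the grading, and $w$ acts as $\theta$.

Since $V_{x,y}+V_{y,x}=L_{x\bar y+y\bar x}$, we have $\fg_0=d_\cH\oplus\fg_0^\theta$. Also, $(V_{x,y}-V_{y,x})1$ is skew. So $\fg$ is the direct sum of the $\theta$-stable $\fa$-submodules
$$\cH_{-1}\oplus d_\cH\oplus\cH_1\cong\fa\otimes\cH,\qquad M=\cS_{-2}\oplus\cS_{-1}\oplus\fg_0^\theta\oplus\cS_1\oplus\cS_2 .$$
The first has the required structure. In the second, $e\colon M_1\to M_2$ is bijective and $\theta$ is the identity on $M_0$. Hence $M$, with its grading and the actions of $\fa$ and $\theta$, is determined by the maps $f\colon M_1\to M_0$ and $e\colon M_0\to M_1$. Their composite on $M_1$ is zero, because $[d_s,e]=0$. Such a pair of maps is a direct sum of strings of one-dimensional spaces, of the shapes
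$$M_0\to M_1\to M_0,\qquad M_1\to M_0,\qquad M_0\to M_1,\qquad M_1,\qquad M_0 .$$
The first shape is realized by the $\PGL_2$-module $\Sym^2\fa$. This module has a submodule of dimension $5$, the kernel of the invariant form, and in characteristic $3$ that submodule contains the invariant line. The resulting subquotients realize the other shapes. This gives the module structure.

Let $\Xi$ be the space of $\fa$-invariant bilinear maps $\fg\times\fg\to\fg$. It is a $\PGL_2$-module with trivial action of the Lie algebra, hence a Frobenius twist, and its degrees lie in $\{0,\pm3,\pm6\}$. An element of degree $6$ is a map $\fg_{-2}\times\fg_{-2}\to\fg_2$ whose image is killed by $f$, so it is zero. Therefore $\Xi$ is the twist of a direct sum of trivial and adjoint modules. Now $w$ acts as $-1$ on the degree $0$ part of the adjoint module. The Lie bracket has degree $0$ and is fixed by $w$, so it is fixed by $\PGL_2$.
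\end{proof}

\subsection{On the Jordan pair of skew elements}

\begin{theorem}\label{th:pair}
If $\cS\neq0$, the Jordan pair $(\cS,\cS)$ is simple.
\end{theorem}
\begin{proof}
If its product were zero, then by \eqref{eq:sts} a product $L_{s}L_{t}L_{r}\cdots$ would be alternating in the arguments in odd positions. Long products would vanish, against $\cA=\cS\cA$. So the product is nonzero.

Let $\fp$ be the quotient of $\fg_{-2}\oplus[\fg_2,\fg_{-2}]\oplus\fg_2$ by the centralizer of $\fg_2\oplus\fg_{-2}$ in $[\fg_2,\fg_{-2}]$. It suffices to show that $\fp$ is simple. Both $\fg_0$ and $\theta$ act on $\fp$. A nonzero graded $\fg_0$-stable ideal meets $\fg_2$ or $\fg_{-2}$, so it is $\fp$ by Lemma~\ref{le:simple}. As in that lemma, the same follows for ideals which are not graded. Hence $\fp\cong\fp'\otimes\cO$ as in Theorem~\ref{th:block}. Let $\fm$ be the maximal ideal of $\cO$. We will show that $\fm$ is stable under $\fg_0$. Then $\fm\fp$ is a proper stable ideal, so $\fm=0$, as required.

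The centroid $\cO$ is graded. An element of nonzero degree kills $\fg_2$ or $\fg_{-2}$, and each of these generates $\fp$ as an ideal. So $\cO$ preserves degrees, and $\cS\equiv\fg_2$ is a free $\cO$-module. Conjugation by $\theta$ is an automorphism $z\mapsto z^\theta$ of $\cO$, and $Q_sz=z^\theta Q_s$ on $\cS$. Call $z$ even if $z^\theta=z$ and odd if $z^\theta=-z$. Odd elements lie in $\fm$. Let $\partial_x$ be the derivation of $\cO$ induced by $d_x$. By \eqref{eq:d}, $\partial_s$ preserves parity for $s\in\cS$, and $\partial_h$ reverses it for $h\in\cH$.

The formulas
$$[d_h,d_x]=d_{hx}-[x_1,h_{-1}],\qquad [[s_1,1_1],t_{-2}]=[1_1,(ts)_{-1}]-[s_1,t_{-1}]$$
and their images under $\theta$ show that $\fg_0$ is generated by $d_\cA$ and $[\fg_2,\fg_{-2}]$. The latter acts trivially on $\cO$. So we only have to consider the $\partial_x$.

For $s,t\in\cS$, identity \eqref{S2} gives $[s,[s,t]]=s^2t+ts^2-2sts$. That is,
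$$d_s^2=d_{s^2}+Q_s\quad\text{on }\cS .$$
Taking the commutator with $z\in\cO$ once and twice, we obtain the operator identities
\begin{gather}
\partial_s^2z+2(\partial_sz)\,d_s=\partial_{s^2}z+(z^\theta-z)Q_s,\label{eq:c1}\\
2(\partial_sz)^2=(z^\theta-z)^2Q_s.\label{eq:c2}
\end{gather}
For even $z$, \eqref{eq:c2} shows that $\partial_sz\in\fm$, and for odd $z$ this holds by parity. Thus $\partial_s\cO\subseteq\fm$. Also, $\partial_h$ maps even elements into $\fm$, and $\partial_h\fm^2\subseteq\fm$. It remains to prove that every odd $z$ lies in $\fm^2$.

Suppose that $z$ is odd and $z\notin\fm^2$. Then $z^\theta-z=z$, and \eqref{eq:c2} reads
$$z^2Q_s=-(\partial_sz)^2 .$$
Since $\fp'$ is simple, we can choose $s$ such that $Q_s$ is nonzero on $\cS/\fm\cS$. In particular $s\notin\fm\cS$. Read the last identity in
$$\fm^2\cS/\fm^3\cS\cong\Sym^2(\fm/\fm^2)\otimes\cS/\fm\cS .$$
It shows that $Q_s$ acts on $\cS/\fm\cS$ as a scalar $u\neq0$, and that $\partial_sz\equiv\kappa z\pmod{\fm^2}$ with $\kappa^2=-u$. Now apply \eqref{eq:c1} to $s$. As $[s,s]=0$ and $s$ is part of an $\cO$-basis, we get
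$$\partial_s^2z-\partial_{s^2}z-uz\in\fm^2 .$$
The middle term is even, so the odd part of this relation gives $\kappa^2=u$. Hence $u=-u$, a contradiction.
\end{proof}

\begin{corollary}\label{co:list}
If $\cS\neq0$, then $\fg$ is of Chevalley type, or has dimension $10$, or is the Brown algebra.
\end{corollary}
\begin{proof}
Take an idempotent $(e,f)$ of $(\cS,\cS)$ as in \S\ref{ss:quoted}. Then $X=e_2$, $Y=f_{-2}$ and $H=[X,Y]$ are a standard basis of a subalgebra $\fs\cong\mathfrak{sl}_2$, with $(\ad X)^2\fg=\FF X$ and $(\ad Y)^2\fg=\FF Y$. As operators on $\fg/\fs$ we have $X^2=Y^2=0$, and therefore $XYX=X$ and $YXY=Y$. These are the relations of matrix units, so $\fg/\fs$ is a direct sum of trivial and natural modules.

The Casimir element $(H+1)^2+4YX$ is $0$ on $\fs$ and $1$ on $\fg/\fs$. Hence $\fg=\fs\oplus\fc\oplus M$, where $\fc$ is the centralizer of $\fs$ and $M$ is a sum of natural modules. Here $M\neq0$, since $\fs$ is not an ideal. The tensor square of the natural module is $\fs\oplus\FF$, so $[M,M]\subseteq\fs\oplus\fc$. Thus Theorem~\ref{th:brown} applies.
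\end{proof}

\section{Examples specific to characteristic $3$}\label{s:examples}

\subsection{The commutative algebras $\cJ_\mu$}

\begin{lemma}\label{le:comm}
A unital commutative algebra with the identity involution is structurable if and only if all the operators $\delta_{a,b}=[L_a,L_b]$ are derivations and
\begin{equation}\label{eq:cyclic}
\delta_{ab,c}+\delta_{bc,a}+\delta_{ca,b}=0 .
\end{equation}
\end{lemma}
\begin{proof}
We have $V_{a,b}=L_{ab}+\delta_{a,b}$, so $\Delta_{a,b}=\Delta_{ab,1}+[\Delta_{a,1},\Delta_{b,1}]$. Hence \eqref{S1} is equivalent to $[L_c,V_{a,b}]=V_{ca,b}-V_{a,cb}$. The part of this identity which is symmetric in $a,b$ is \eqref{eq:cyclic}. The skew part is $[\delta_{a,b},L_c]=L_{\delta_{a,b}c}$.
\end{proof}

In characteristic $3$, \eqref{eq:cyclic} does not imply the Jordan identity $\delta_{a,a^2}=0$.

\begin{proposition}\label{pr:J}
The algebras $\cJ_\mu$ are simple, structurable and pairwise nonisomorphic. They are not Jordan algebras.
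\end{proposition}
\begin{proof}
The span of the $\delta_{a,b}$ is $\FF\delta$, where $\delta=\delta_{x,y}$. For $\mu\neq\infty$ we have $\delta x=(1-\mu)x$ and $\delta y=(\mu-1)y$. For $\mu=\infty$ we have $\delta x=-1$ and $\delta y=x$. In both cases $\delta$ is a derivation, as one sees on the three products $x^2$, $xy$, $y^2$. Identity \eqref{eq:cyclic} is trivial if one argument is $1$ or if the three arguments coincide. For $(x,x,y)$ and $(x,y,y)$ it holds because $xy\in\FF1$ and $y^2\in\FF1+\FF x$. So $\cJ_\mu$ is structurable. It is not Jordan, since $\delta_{x,x^2}\neq0$.

A nonzero ideal contains an eigenvector of $\delta$, and each eigenvector generates the whole algebra as an ideal. So $\cJ_\mu$ is simple. Finally, $\delta$ is nilpotent only for $\mu=\infty$. Otherwise the pair of lines $\{\FF x,\FF y\}$ is determined by the algebra, and $x^2y^2=\mu(xy)^2$ determines $\mu$.
\end{proof}

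\subsection{The algebra $\cB$}

For a datum, put $\tau(a,b,c)=T(a,b\times c)$ and $\tau'(a',b',c')=T(a'\times b',c')$. The quartic form in the next proof is Freudenthal's, and its use for algebras with $\dim\cS=1$ comes from \cite{AF84}.

\begin{lemma}\label{le:matrix}
Consider a nondegenerate datum for which $\tau$ and $\tau'$ are symmetric. Its matrix algebra $\cA$ is simple. It is structurable if and only if the identity
\begin{multline}\label{eq:lin}
(a\times b)\times(c\times d)+(a\times c)\times(b\times d)+(a\times d)\times(b\times c)\\
=\tau(a,b,c)d+\tau(a,b,d)c+\tau(a,c,d)b+\tau(b,c,d)a
\end{multline}
holds in $J$, and the corresponding identity holds in $J'$.
\end{lemma}
\begin{proof}
Let $e_1=(1,0,0,0)$, $e_2=(0,0,0,1)$ and $s=e_1-e_2$, so that $\cS=\FF s$. An ideal is the sum of its intersections with the four summands of $\cA$. If it is nonzero, it contains $e_1$ and $e_2$ because $T$ is nondegenerate. So $\cA$ is simple.

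The pair $(L_s,R_s)$ has eigenvalues $(1,1)$, $(1,-1)$, $(-1,1)$, $(-1,-1)$ on the four summands, and \eqref{S2bis} follows at once. Subtracting the two identities in \eqref{S2bis} shows that $\ad s$ is a derivation of $\cA$, and it commutes with the involution. So $\Delta_{s,1}$ is a derivation of the pair, as is $\Delta_{1,1}=-\Delta_{s,s}$. If all the $\Delta_{x,1}$ are derivations, then so are $\Delta_{x,h}=\Delta_{hx,1}-[\Delta_{h,1},\Delta_{x,1}]$ and, by symmetry, $\Delta_{h,x}$, for $h\in\cH$. Thus $\cA$ is structurable if and only if $\Delta_{k,1}=(L_k,-L_k)$ is a derivation for all $k\in J\cup J'$. We show that for $k\in J$ this condition amounts to \eqref{eq:lin}. The case of $J'$ is symmetric.

Write $x=(\alpha,j,j',\beta)$ and $y=(\gamma,l,l',\varepsilon)$. Put $p=\alpha\varepsilon+T(j,l')$ and $r=\beta\gamma+T(l,j')$, and define
$$\langle x,y\rangle=p+r,\qquad \omega(x,y)=\langle sx,y\rangle=p-r .$$
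Then
\begin{equation}\label{eq:K}
\{x,y,z\}-\{z,y,x\}=\omega(x,z)\,sy .
\end{equation}
The symmetry of $\tau$ and $\tau'$ gives $\langle xy,z\rangle=\langle x,z\bar y\rangle=\langle y,\bar xz\rangle$. Hence
$$\langle U_xy,w\rangle=2\langle x\bar y,w\bar x\rangle-\langle x\bar x,w\bar y\rangle,$$
which is symmetric in $y,w$. We have
\begin{align*}
x\,\overline{sy}&=(-p,\ \alpha l+\gamma j-j'\times l',\ j\times l-\varepsilon j'-\beta l',\ r),\\
x\bar x&=\bigl(\alpha\beta+T(j,j'),\ 2\alpha j+2j'^{\#},\ 2\beta j'+2j^\#,\ \alpha\beta+T(j,j')\bigr).
\end{align*}
Substitution gives
\begin{equation}\label{eq:U}
\langle U_x(sy),sy\rangle=q(x,y)+\omega(x,y)^2 .
\end{equation}
Here, with $u_x=\alpha\beta-T(j,j')$ and $u_{x,y}=u_{x+y}-u_x-u_y$,
\begin{align*}
q(x,y)={}&2u_xu_y+u_{x,y}^2\\
&+4\bigl(\alpha T(j,l^\#)+\gamma T(l,j^\#)+\beta T(l'^{\#},j')+\varepsilon T(j'^{\#},l')\bigr)\\
&-4\bigl(T(j'^{\#},l^\#)+T(l'^{\#},j^\#)+T(j'\times l',j\times l)\bigr).
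\end{align*}
For $k\in J$ we have $kx=(T(k,j'),\beta k,k\times j,0)$. The operator $L_k$ is self-adjoint and anticommutes with $L_s$, so it annihilates $\omega$. By \eqref{eq:K} and \eqref{eq:U}, $\Delta_{k,1}$ is a derivation if and only if the derivative $\dot q$ of $q$ along $(kx,ky)$ vanishes.

Let $R(a,b,c,d)$ be the left side of \eqref{eq:lin} minus the right side. We claim that polarizing $\dot q$ in $x$ and in $y$ gives the $4$-linear form
\begin{equation}\label{eq:qdot}
-4\sum_{i=1}^4T\bigl(R(k,j_1,\dots,\widehat{j_i},\dots,j_4),\,j_i'\bigr).
\end{equation}
In dual bases of $J$ and $J'$, this is a polynomial identity over $\ZZ[\frac12]$ in the coefficients of the symmetric forms $\tau,\tau'$. So we may check it in characteristic $0$. There, put $N(j)=\frac16\tau(j,j,j)$, and define $N'$ in the same way. Then $q(x,y)$ is the coefficient of $t^2$ in $Q(x+ty)$, where
$$Q(x)=u_x^2+4\alpha N(j)+4\beta N'(j')-4T(j'^{\#},j^\#).$$
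The derivative of $u_x$ along $kx$ is $-2T(k,j^\#)$, and so the derivative of $Q$ is
$$-4T\bigl(j^\#\times(j\times k)-T(k,j^\#)j-N(j)k,\ j'\bigr)=-\tfrac46\,T\bigl(R(k,j,j,j),j'\bigr).$$
Its full polarization is \eqref{eq:qdot}, as claimed. Since $\dot q$ is quadratic in each of $x$ and $y$, it vanishes if and only if $R(k,\cdot,\cdot,\cdot)=0$.
\end{proof}

Identity \eqref{eq:lin} is the full polarization of $a^{\#\#}=N(a)a$. In particular, the algebras in class (5) are simple and structurable.

\begin{proposition}\label{pr:B}
The algebra $\cB$ is simple and structurable, and its datum is not admissible.
\end{proposition}
\begin{proof}
For $a=(\xi_0,\xi_1,\xi_2)\in J$ and $a'=(\eta_0,\eta_1,\eta_2)\in J'$ we have
\begin{equation}\label{eq:sharp}
a^\#=(\xi_1^2-\xi_0\xi_2,\ -\xi_0\xi_1,\ \xi_0^2),\qquad a'^{\#}=(-\eta_0\eta_2-\eta_1^2,\ \eta_0\eta_1,\ \eta_0^2).
\end{equation}
Therefore
$$a^{\#\#}=N(a)a+\xi_1^3\,(0,\xi_0,\xi_1),\qquad a'^{\#\#}=N'(a')a'+\eta_1^3\,(0,-\eta_0,\eta_1).$$
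The two extra terms have zero full polarization in characteristic $3$, so Lemma~\ref{le:matrix} applies. The datum is not admissible, because $a^{\#\#}\notin\FF a$ in general.
\end{proof}

\section{Classification of the simple structurable algebras}\label{s:class}

\subsection{Algebras with the identity involution}

\begin{theorem}\label{th:zero}
A simple structurable algebra $\cA$ with $\cS=0$ is a Jordan algebra or is isomorphic to some $\cJ_\mu$.
\end{theorem}
\begin{proof}
Let $\fd$ be the Lie algebra spanned by the $\delta_{a,b}$, and let $\fz$ be its center. For any derivation $\delta$, identity \eqref{eq:cyclic} gives
$$[\delta,\delta_{a,a^2}]=\delta_{\delta a,a^2}+2\delta_{a,a\delta a}=0 .$$
Assume that $\cA$ is not Jordan. Then $\fz\neq0$. Let $0\neq D\in\fz$ and write $a'=Da$, so that $\delta_{a',b}=-\delta_{a,b'}$.

\smallskip
\emph{Step 1: $\delta_{a'',b}=\delta_{a,b}D^2$.} In any commutative algebra,
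$$\delta_{a,b}c+\delta_{b,c}a+\delta_{c,a}b=0 .$$
Let $D_1,D_2,D_3$ act on trilinear maps by applying $D$ to $a$, $b$, $c$, respectively. The three terms are killed by $D_1+D_2$, by $D_2+D_3$ and by $D_3+D_1$, in this order. So the first term is also killed by $(D_2+D_3)(D_3+D_1)$, which acts on it as $D_3^2-D_1^2$.

\smallskip
\emph{Step 2: $D^2\neq0$.} We claim that $I=\cA\cdot D\cA$ is an ideal. Consider $F(a,b,c)=a(bc')$ modulo $I$. It is symmetric in $a,b$, since $\delta_{a,b}c'\in D\cA$. It is congruent to $\delta_{a,c'}b$, which is symmetric in $a,c$. So $F$ is symmetric, and $2F\equiv a(bc)'\equiv0$. This proves the claim, and hence $I=\cA$. If $D^2=0$, then $2a'b'=(ab)''=0$, so $DI=0$. This is a contradiction.

\smallskip
\emph{Step 3: $\cA=\cA\cdot D^2\cA$.} For $y\in D^2\cA$ we have $a(by)=(ab)y+\delta_{a,y}b$, and $\delta_{a,y}b\in D^2\cA$ by Step~1. So $\cA\cdot D^2\cA$ is a nonzero ideal.

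\smallskip
\emph{Step 4: for a suitable $D$, $\ker D=\FF1$.} By Step~1, the maps $\delta\mapsto\delta E^2$ with $E\in\fz$ are commuting endomorphisms of $\fz$. Let $D$ be a common eigenvector. After scaling, $D^3=\lambda D$ with $\lambda\in\{0,1\}$. The space $X=(D^2-\lambda)\cA$ is nonzero and lies in $\ker D$.

Let $x\in X$, $a\in\cA$ and $\delta=\delta_{x,a}$. By Step~1, $\delta D=D\delta=0$. Hence $k=\delta b$ satisfies $k'=0$ and $kc''=D\delta(bc')=0$, for all $b,c$. For any $v\in\cA$ it follows that
$$k(vc'')=v(kc'')+\delta_{k,v}c''=\delta_{k'',v}c=0 .$$
By Step~3, $k=0$. So $L_x$ commutes with every $L_a$, and simplicity gives $X=\FF1$. Write $1=(D^2-\lambda)u$. Then every $k\in\ker D$ equals $(D^2-\lambda)(ku)$, which lies in $\FF1$.

\smallskip
\emph{Step 5: the multiplication table.} Let $\lambda=1$. Then $\cA=\FF1\oplus\cA^+\oplus\cA^-$, where $D=\pm1$ on $\cA^\pm$. By Step~3, $\cA^+\cA^-=\FF1$. For $a,c\in\cA^+$ we have $\delta_{a,c}=0$, so $(bc)a=(ab)c$ for all $b\in\cA^-$. Hence $\dim\cA^+=1$, and likewise $\dim\cA^-=1$. Choose $x\in\cA^+$ and $y\in\cA^-$ with $xy=1$. Then $x^2=\alpha y$ and $y^2=\mu x$ for some scalars $\alpha,\mu$. They are not both zero, since $\cA$ is not Jordan. By symmetry and scaling we may take $\alpha=1$. For $\mu=1$ the algebra is associative, so $\mu\neq1$ and $\cA\cong\cJ_\mu$.

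Let $\lambda=0$. Then $D$ is a single Jordan block of size $3$. Choose $x$ with $x'=1$ and put $y=x^2$. Then $y'=2x$, so $\{1,x,y\}$ is a basis. Since $(xy)'=3y=0$, the element $xy$ is a scalar. Replacing $x$ by $x+t$ adds $t^3$ to it, so we may assume $xy=0$. Then $(y^2)'=0$, so $y^2$ is a scalar too. It is nonzero, since $\cA$ is not associative. Scaling $x$ gives $\cA\cong\cJ_\infty$.
\end{proof}

\subsection{Algebras of skew-dimension one}

\begin{theorem}\label{th:one}
A simple structurable algebra $\cA$ with $\dim\cS=1$ is the matrix algebra of a nondegenerate admissible datum, or is isomorphic to $\cB$.
\end{theorem}
\begin{proof}
\emph{Step 1: $\cA$ is a matrix algebra} (compare \cite{AF84}). By Theorem~\ref{th:pair}, we can write $\cS=\FF s$ with $s^3=s$. Then $L_s^3=L_s$ and $\cA=s\cA$, so $L_s$ and $R_s$ are commuting operators with square $1$. Put $e_1=\frac12(1+s)$ and $e_2=\frac12(1-s)$. The involution exchanges the eigenspaces of $(L_s,R_s)$ for $(1,1)$ and $(-1,-1)$. It preserves the eigenspaces $J$ for $(1,-1)$ and $J'$ for $(-1,1)$. Since $\cS=\FF s$, the first two are $\FF e_1$ and $\FF e_2$, and $J\oplus J'\subseteq\cH$. By \eqref{S2bis}, the product has the form \eqref{eq:matrix}.

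For $a,b\in J$ we have $[a_1,b_1]=0$. Applying this to $s_{-2}$ gives $V_{a,b}=V_{b,a}$. Evaluating at $c\in J$ gives $\tau(a,b,c)=\tau(b,a,c)$. So $\tau$ is symmetric, and so is $\tau'$. The radicals of $T$ in $J$ and $J'$ then span a proper ideal, so $T$ is nondegenerate. By Lemma~\ref{le:matrix}, \eqref{eq:lin} holds in $J$ and in $J'$. Taking all four arguments equal, we get
$$\tau(a,a,a)=0,\qquad \tau'(a',a',a')=0 .$$

\smallskip
\emph{Step 2: the obstruction to admissibility.} Define endomorphisms of $J$ by
$$\delta_{a,a'}b=T(a,a')b+T(b,a')a-(a\times b)\times a',\qquad E_j=\delta_{j,j^\#}.$$
We denote adjoints with respect to $T$ by a star. We have
\begin{equation}\label{eq:four}
T(\delta_{a,a'}b,b')=T(a,a')T(b,b')+T(b,a')T(a,b')-T(a'\times b',a\times b).
\end{equation}
Identity \eqref{eq:lin} with two arguments equal to $j$ gives
\begin{equation}\label{eq:dE}
\partial_lE_j=\delta_{l,j^\#}+\delta_{j,j\times l}=-T(l,j^\#)\id .
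\end{equation}
Suppose that every $E_j$ is a scalar, say $E_j=-N(j)\id$. Then $N$ is a cubic form with $\partial_lN(j)=T(l,j^\#)$, and $j^{\#\#}=-E_jj=N(j)j$. If the same happens in $J'$, the datum is admissible. Replacing $s$ by $-s$ exchanges $J$ and $J'$. So we may assume that $D=E_j$ is not a scalar for some $j\in J$.

\smallskip
\emph{Step 3: identities for $D$.} Let $\delta=\delta_{a,a'}$ and $\chi=2T(a,a')$. Pairing \eqref{eq:lin} with $a'$ gives
$$\tau(\delta b,c,d)+\tau(b,\delta c,d)+\tau(b,c,\delta d)=\chi\,\tau(b,c,d).$$
The same holds for $\delta^*$ and $\tau'$. In particular $D^*$ annihilates $\tau'$, because $T(j,j^\#)=0$. It also follows that $\delta^*j^\#=\chi j^\#-j\times\delta j$, and that $(\delta,-\delta^*)$ annihilates the form \eqref{eq:four}. Using \eqref{eq:dE}, we get
$$[\delta,D]=\delta_{\delta j,j^\#}-\delta_{j,\delta^*j^\#}=-T(\delta j,j^\#)\id-\chi D .$$
By the symmetry of \eqref{eq:four}, this reads
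\begin{equation}\label{eq:heis}
[\delta_{a,a'},D]=T(a,a')D-T(Da,a')\id .
\end{equation}
From now on we use only \eqref{eq:heis} and the fact that $D^*$ annihilates $\tau'$. Both remain true if a scalar is added to $D$.

Regard $a\wedge b$ as the alternating form $T(a,a')T(b,b')-T(b,a')T(a,b')$ on $J'$, and put $\Omega(a,b)=a\wedge Db+b\wedge Da$. Apply \eqref{eq:heis} to $b$ and pair the result with $b'$. By \eqref{eq:four},
\begin{equation}\label{eq:key}
\tau'(a\times b,a',D^*b')-\tau'(a\times Db,a',b')=\Omega(a,b)(a',b').
\end{equation}
Define $\Theta\colon J'\to\Lambda^2J$ by $\Theta(u')(a',b')=\tau'(u',D^*a',b')-\tau'(u',a',D^*b')$. Antisymmetrizing \eqref{eq:key} in $a',b'$ gives
\begin{equation}\label{eq:Theta}
\Theta(a\times b)=\Omega(a,b),\qquad\text{that is,}\qquad \Theta(a^\#)=a\wedge Da .
\end{equation}
In particular $\Theta\neq0$. Antisymmetrizing \eqref{eq:key} in $a,b$ shows that $a\times Db-Da\times b$ lies in the radical of $\tau'$. Hence $\Omega(Da,b)=\Omega(a,Db)$, or
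\begin{equation}\label{eq:wedge}
D^2a\wedge b-2\,Da\wedge Db+a\wedge D^2b=0 .
\end{equation}

\smallskip
\emph{Step 4: $\dim J=3$.} Applied to two eigenvectors, \eqref{eq:wedge} shows that $D$ has only one eigenvalue. So we may assume that $D$ is nilpotent and nonzero.

Suppose $D^2=0$. Then $D$ has rank $1$ by \eqref{eq:wedge}. Write $D^*=T(v,\cdot)v'$, and choose $a'$ with $T(v,a')=1$. Evaluate the invariance of $\tau'$ at $(a',b',c')$ and at $(a',a',c')$, where $b',c'\in\ker D^*$. This shows that $\tau'(v',\cdot,c')=0$ for all $c'\in\ker D^*$. Then $\Theta=0$, a contradiction.

So $D^2\neq0$. Taking $a\in\ker D$ in \eqref{eq:wedge}, we see that $\ker D=D^2J$ is a line. Thus $J$ has a basis $a_0$, $a_1=Da_0$, $a_2=Da_1$, and $Da_2=0$.

\smallskip
\emph{Step 5: the normal form.} Let $b_0,b_1,b_2$ be the dual basis of $J'$, and let $\xi_i$ and $\eta_i$ be the coordinates on $J$ and $J'$. Since $\tau'(b_i,b_i,b_i)=0$, the form $\tau'$ is the full polarization of a cubic form $N'$, which is unique modulo the span of the $\eta_i^3$. We work modulo this span. Then $N'$ is killed by the vector field $\eta_1\partial_{\eta_0}+\eta_2\partial_{\eta_1}$ of $D^*$. On the seven remaining monomials, the kernel of this vector field has the basis
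$$n_0=\eta_0^2\eta_2-\eta_0\eta_1^2,\qquad n_1=\eta_0\eta_2^2+\eta_1^2\eta_2,\qquad n_2=\eta_1\eta_2^2 .$$
The forms $n_1$ and $n_2$ contribute nothing to $\Theta$, so the coefficient of $n_0$ in $N'$ is nonzero. Scaling the basis, we make it $1$. The substitution
$$\eta_0\mapsto\eta_0+c\eta_1+d\eta_2,\qquad \eta_1\mapsto\eta_1+c\eta_2,\qquad \eta_2\mapsto\eta_2$$
commutes with $D^*$. It fixes $n_1$ and $n_2$, and sends $n_0$ to $n_0-(c^2+d)n_1-c^3n_2$. So we can choose $a_0$ in such a way that $N'=n_0$. Then
$$\Theta\Bigl(\sum\eta_ib_i\Bigr)=\eta_2\,a_0\wedge a_1-\eta_1\,a_0\wedge a_2+\eta_0\,a_1\wedge a_2 .$$
On the other hand,
$$a\wedge Da=\xi_0^2\,a_0\wedge a_1+\xi_0\xi_1\,a_0\wedge a_2+(\xi_1^2-\xi_0\xi_2)\,a_1\wedge a_2 .$$
By \eqref{eq:Theta}, $a^\#$ is given by \eqref{eq:sharp}. Hence $\cA\cong\cB$.
\end{proof}

\subsection{Algebras of skew-dimension at least two}

In this subsection $\cA$ is simple and structurable, $\dim\cS\geq2$, and $\fg=\kan(\cA)$. We first list the possible gradings, as is done in \cite{Sta17} for other characteristics. We then show that the graded Lie algebra determines $\cA$.

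\begin{proposition}\label{pr:table}
The Lie algebra $\fg$ is of Chevalley type. As a graded Lie algebra, it is isomorphic to one of those in Table~\ref{table}.
\end{proposition}

In the first three rows of the table, the grading comes from a grading of the natural module with components of dimensions $k$, $k+m$, $k$ in degrees $1$, $0$, $-1$, where $m\geq0$. In the other rows it is given by the coweight shown, in the numbering of Bourbaki. The Jordan pairs are named as in \cite{L75}.

\begin{table}[htbp]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\fg$ & grading & $\dim\fg_1$ & $\dim\fg_2$ & $(\fg_2,\fg_{-2})$\\
\hline
$\mathfrak{psl}_{3k+m}$ & $k\geq2$ & $2k(k+m)$ & $k^2$ & $\mathrm{I}_{k,k}$\\
$\mathfrak{so}_{3k+m}$ & $k\geq3$ & $k(k+m)$ & $k(k-1)/2$ & $\mathrm{II}_k$\\
$\mathfrak{sp}_{3k+m}$ & $k\geq2$; $k,m$ even & $k(k+m)$ & $k(k+1)/2$ & $\mathrm{III}_k$\\
\hline
$F_4$ & $\omega_4^\vee$ & $8$ & $7$ & $\mathrm{IV}_7$\\
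$E_6$ & $\omega_1^\vee+\omega_6^\vee$ & $16$ & $8$ & $\mathrm{IV}_8$\\
$E_7$ & $\omega_6^\vee$ & $32$ & $10$ & $\mathrm{IV}_{10}$\\
$E_7$ & $\omega_2^\vee$ & $35$ & $7$ & $\mathrm{I}_{1,7}$\\
$E_8$ & $\omega_1^\vee$ & $64$ & $14$ & $\mathrm{IV}_{14}$\\
\hline
\end{tabular}
\smallskip
\caption{The graded Lie algebras $\kan(\cA)$ with $\dim\cS\geq2$}\label{table}
\end{table}

\begin{proof}
We have $\dim\fg_1>\dim\fg_2\geq2$, so $\dim\fg>10$. Suppose that $\fg$ is the Brown algebra. A maximal torus of $\Spin_7$ is maximal in $\Aut(\fg)$. Indeed, a torus containing it preserves the one-dimensional root spaces, hence $\mathfrak{so}_7$ and the spin module. Its image in $\Aut(\mathfrak{so}_7)$ has dimension $3$, and the kernel acts as $\pm1$ on the spin module. So the grading is given by a dominant cocharacter of $\Spin_7$, that is, by integers $\mu_1\geq\mu_2\geq\mu_3\geq0$ with even sum. Since $\mu_1+\mu_2\leq2$, it is $(1,1,0)$ or $(2,0,0)$. These give $(\dim\fg_1,\dim\fg_2)=(8,1)$ and $(4,5)$, and both are excluded. By Corollary~\ref{co:list}, $\fg$ is of Chevalley type.

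The grading is now given by a dominant coweight $\lambda$. The highest root has degree $2$. The simple roots have degree at most $1$, because $\fg_2=[\fg_1,\fg_1]$. By Proposition~\ref{pr:pgl}, $\lambda$ is conjugate to $-\lambda$ under the Weyl group. For the exceptional types, these conditions and $\dim\fg_2\geq2$ leave exactly the last five rows.

For the classical types, lift the homomorphism of Proposition~\ref{pr:pgl} to the simply connected groups. The natural module $P$ becomes an $\SL_2$-module, with weights given by $2\lambda$. The conditions on $\lambda$ leave two possibilities. Either these weights lie in $\{0,\pm2\}$, or the type is $D_n$ and $2\lambda=(3,1,\dots,1,\pm1)$.

In the second case, the simple module of highest weight $3$ occurs exactly once in $P$. Let $U$ be a simple submodule of $P$. If $U$ is isotropic, it occurs twice in $P$, and we pass to $U^\perp/U$. Otherwise we split it off. Continuing in this way, we find a nondegenerate invariant symmetric form on the simple module of highest weight $3$. This is impossible, since that module is the Frobenius twist of the natural $\SL_2$-module.

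In the first case, $P$ is a direct sum of $k$ adjoint modules and $m$ trivial modules. If $P$ is symplectic, then $k$ and $m$ are even. This gives the first three rows.
\end{proof}

Let $Z=\{z\in\cS\mid L_z=R_z\}$. The element $V_{1,y}1$ is the hermitian part of $y$, and $V_{1,s}=-V_{s,1}=-\ad s$. Hence
\begin{equation}\label{eq:Z}
Z=\{y\in\cA\mid[1_1,y_{-1}]=0\}.
\end{equation}

\begin{lemma}\label{le:Z}
If $Z\neq0$, then $\cA\cong C\times C^{\mathrm{op}}$ with the exchange involution, where $C$ is a full matrix algebra $M_k(\FF)$ or the Cayley algebra.
\end{lemma}
\begin{proof}
First, $U_x=0$ implies $x=0$. Indeed, the elements with $U_x=0$ form a closed cone in $\fg_1$ which is stable under a maximal torus. If the cone were nonzero, it would contain a root vector $X_\alpha$. But $(\ad X_\alpha)^2X_{-\alpha}\neq0$.

Let $0\neq z\in Z$ and $\ell=L_z=R_z$. The powers $z^n=\ell^n1$ are alternately skew and hermitian. We have $L_{z^n}=\ell^n$, by \eqref{eq:sts} for odd $n$ and by $L_{st+ts}=L_sL_t+L_tL_s$ for even $n$. Applying the involution gives $R_{z^n}=\ell^n$. If $\ell$ were nilpotent, the last nonzero power $x$ of $z$ would satisfy $U_x=0$. So $\ell$ is not nilpotent. Replacing $z$ by an odd polynomial in $z$, we may assume $\ell^3=\ell\neq0$.

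Now $(z,z)$ is an idempotent of the Jordan pair $(\cS,\cS)$. Its Peirce operator is $t\mapsto z(zt)+tz^2=2\ell^2t$, which has only the eigenvalues $2$ and $0$. So the Peirce $1$-space is zero, and the other two Peirce spaces are ideals. Theorem~\ref{th:pair} gives $\cS=z\cS z$. By \eqref{eq:sts}, $\cA=\cS\cA\subseteq\ell\cA$, and hence $\ell^2=\id$.

By \eqref{S2bis}, $\ell(xy)=-(\ell x)y-x(\ell y)$. Therefore $\cA$ is the direct product of the two eigenspaces of $\ell$, and the involution exchanges them. So $\cA\cong C\times C^{\mathrm{op}}$ with $C$ simple, and $C$ is alternative by \eqref{S2}. The finite-dimensional simple alternative algebras over $\FF$ are those in the statement \cite{ZSSS82}.
\end{proof}

\begin{proposition}\label{pr:unique}
Let $\cA$ and $\cA'$ be simple structurable algebras of skew-dimension at least $2$. If $\kan(\cA)\cong\kan(\cA')$ as graded Lie algebras, then $\cA\cong\cA'$.
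\end{proposition}
\begin{proof}
We claim that the orbit of $1_1$ under the graded automorphisms of $\fg$ is dense in $\fg_1$. Its tangent space contains $[\fg_0,1_1]$. By \eqref{eq:Z}, the annihilator of $[\fg_0,1_1]$ in $\fg_{-1}$ under the invariant form is $Z$. So if $Z=0$, the claim holds, and $\cA$ is spanned by the elements $\{x,y,1\}$.

Let $Z\neq0$. For each invertible element $u$ of the nucleus of $\cA$, the pair $(L_u,L_{\bar u}^{-1})$ is an automorphism of the Kantor pair, and it extends to $\fg$. So the tangent space contains the nucleus, as well as $\cH$ and $\cS\cS$. These span $\cA$ in both cases of Lemma~\ref{le:Z}. This proves the claim.

Hence there is an isomorphism of Kantor pairs $(\varphi^+,\varphi^-)\colon(\cA,\cA)\to(\cA',\cA')$ with $\varphi^+(1)=1$. By \eqref{eq:Z}, $\varphi^-$ maps $Z$ onto the corresponding space $Z'$. If these are nonzero, then $\cA\cong\cA'$ by Lemma~\ref{le:Z}, since $C$ is determined by its dimension.

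Let $Z=0$. Both $[1_1,\varphi^-(1)_{-1}]$ and $[1_1,1_{-1}]$ act as $\pm\id$ in degree $\pm1$, so $\varphi^-(1)=1$ by \eqref{eq:Z}. We finish with the argument of \cite[Proposition 3.1]{AC20}. The identities $\bar x=2x-\{x,1,1\}$ and $\{1,h,1\}=h$ show that $\varphi^+$ and $\varphi^-$ commute with the involutions and agree on $\cH$. So they agree on $\{\cH,\cH,1\}$. For $s,t\in\cS$, the identity $st=-\{t,s,1\}$ gives $\varphi^-(st)=\varphi^+(s)\varphi^-(t)$. Applying the involution to $\varphi^+(ts)=\varphi^-(t)\varphi^+(s)$ gives the same value for $\varphi^+(st)$. Finally, $\{\cH,\cS,1\}$ and $\{\cS,\cH,1\}$ lie in $\cH$. Thus $\varphi^+$ and $\varphi^-$ agree on every $\{x,y,1\}$, and so $\varphi^+=\varphi^-$. This map is an isomorphism of algebras, because $hx=\{h,1,x\}$, $xh=\overline{h\bar x}$ and $st=-\{t,s,1\}$.
\end{proof}

\begin{theorem}\label{th:two}
A simple structurable algebra with $\dim\cS\geq2$ belongs to one of the classes \textup{(1)}, \textup{(3)}, \textup{(4)}, \textup{(6)}.
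\end{theorem}
\begin{proof}
By Propositions~\ref{pr:table} and~\ref{pr:unique}, it is enough to realize every entry of Table~\ref{table} by an algebra of these classes.

For the first three rows, take $\cE=M_k(\FF)\times M_k(\FF)^{\mathrm{op}}$ with the exchange involution, $\cE=M_k(\FF)$ with an orthogonal involution, and $\cE=M_k(\FF)$ with a symplectic involution. For the values of $k,m$ in the table, there is a nondegenerate hermitian $\cE$-module $W$ of dimension $2km$, $km$ and $km$, respectively. The simple algebra $\cE\oplus W$ has the dimension and the Jordan pair shown in that row. The Jordan pairs in the table are pairwise nonisomorphic, so the pair determines the row and $k$, and then $\dim\fg_1$ determines $m$. By Proposition~\ref{pr:table}, $\kan(\cE\oplus W)$ is the given entry.

In the five algebras of the classes (4) and (6), the skew elements generate a nonassociative subalgebra. So none of them is isomorphic to an algebra $\cE\oplus W$. By Proposition~\ref{pr:unique}, their Lie algebras lie in the last five rows. Their pairs $(\dim\cA,\dim\cS)$ are $(8,7)$, $(16,8)$, $(32,10)$, $(64,14)$ and $(35,7)$, so each of those rows occurs.
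\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The list is complete by Theorems~\ref{th:zero}, \ref{th:one} and~\ref{th:two}. By Propositions~\ref{pr:J} and~\ref{pr:B}, it remains to separate (7) and (8) from the other classes.

The algebras in (1)--(6) with $\cS=0$ are Jordan algebras, and $\cJ_\mu$ is not. An algebra in (1) or (3) with $\dim\cS=1$ has a model over $\ZZ[\frac12]$ which is a matrix algebra. In characteristic $0$, \eqref{eq:lin} implies that every $E_j$ is a scalar, and this persists after reduction. So all the algebras in (1)--(6) with $\dim\cS=1$ have admissible data. A matrix algebra determines its datum up to the exchange of $J$ and $J'$. Hence $\cB$ is not among them.
\end{proof}

A central simple algebra with involution remains simple under extension of scalars. This gives the result over arbitrary fields.

\begin{corollary}
Over any field of characteristic $3$, a finite-dimensional central simple structurable algebra is a form of one of the algebras in Theorem~\ref{th:main}. If its dimension is neither $3$ nor $8$, it is a form of an algebra in the classes \textup{(1)--(6)}.
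\end{corollary}

\section{The new algebras under the Kantor construction}\label{s:lie}

\begin{proposition}
The Lie algebras $\kan(\cJ_\mu)$ are simple of dimension $10$. The Lie algebra $\kan(\cB)$ is the Brown algebra. The Kantor pair $(\cB,\cB)$ has a fine $\ZZ^3$-grading with one-dimensional components, which is the restriction of a root space decomposition of the Brown algebra.
\end{proposition}
\begin{proof}
For $\cJ_\mu$, the operators $V_{a,b}$ span $L_{\cJ_\mu}\oplus\FF\delta_{x,y}$. So $\dim\fg_0=4$ and $\dim\fg=10$. Simplicity is Lemma~\ref{le:simple}.

Let $\fg=\kan(\cB)$. A graded automorphism acts on $\fg_{\pm2}$ by scalars $\nu^{\pm1}$. If it acts on $\fg_1$ as $g$, then it acts on $\fg_{-1}$ as $\nu^{-1}L_sgL_s$. By \eqref{eq:K} and \eqref{eq:U}, the maps $g$ which occur are those that multiply $\omega$ by $\nu$ and $q$ by $\nu^2$.

Consider the maps $g$ which are diagonal in the basis $e_1,e_2,a_i,b_i$, and denote each eigenvalue by the basis vector in square brackets. The form $\omega$ and the monomials of $N$ impose the conditions
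$$[e_1][e_2]=[a_i][b_i]=\nu,\qquad [e_1][a_0]^2[a_2]=[e_1][a_0][a_1]^2=\nu^2 .$$
They imply the conditions coming from the other terms of $q$, since $N$ and $N'$ have the same exponents. So these automorphisms form a torus with coordinates $\nu,[a_0],[a_1]$. It contains the grading torus and has eight distinct weights on $\fg_1$. Hence it is its own centralizer, so it is a maximal torus of $\Aut(\fg)$. Its weight spaces give the fine $\ZZ^3$-grading.

Finally, $\dim\fg\geq18+\dim d_\cH=25$, whereas a Lie algebra of Chevalley type and rank $3$ has dimension at most $21$. By Corollary~\ref{co:list}, $\fg$ is the Brown algebra.
\end{proof}

\begin{thebibliography}{ZSSS82}

\bibitem[Al78]{Al78} B.N.~Allison, \emph{A class of nonassociative algebras with involution containing the class of Jordan algebras}, Math. Ann. \textbf{237} (1978), 133--156.

\bibitem[AF84]{AF84} B.N.~Allison and J.R.~Faulkner, \emph{A Cayley--Dickson process for a class of structurable algebras}, Trans. Amer. Math. Soc. \textbf{283} (1984), 185--210.

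\bibitem[AF93]{AF93} B.N.~Allison and J.R.~Faulkner, \emph{Nonassociative coefficient algebras for Steinberg unitary Lie algebras}, J. Algebra \textbf{161} (1993), 1--19.

\bibitem[AC18]{AC18} D.~Aranda-Orna and A.S.~C\'ordova-Mart\'inez, \emph{Gradings on tensor products of composition algebras and on the Smirnov algebra}, arXiv:1812.11124.

\bibitem[AC20]{AC20} D.~Aranda-Orna and A.S.~C\'ordova-Mart\'inez, \emph{Fine gradings on Kantor systems of Hurwitz type}, arXiv:2008.09026.

\bibitem[ACD26]{ACD26} D.~Aranda-Orna, A.S.~C\'ordova-Mart\'inez and A.~Daza-Garc\'ia, \emph{Automorphism group schemes of Kantor pairs of associative central simple structurable algebras}, arXiv:2607.06206.

\bibitem[Blo69]{Blo69} R.E.~Block, \emph{Determination of the differentiably simple rings with a minimal ideal}, Ann. of Math. \textbf{90} (1969), 433--459.

\bibitem[Bro82]{Bro82} G.~Brown, \emph{Properties of a $29$-dimensional simple Lie algebra of characteristic three}, Math. Ann. \textbf{261} (1982), 487--492.

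\bibitem[Bro84]{Bro84} G.~Brown, \emph{Freudenthal triple systems of characteristic three}, Algebras Groups Geom. \textbf{1} (1984), 399--441.

\bibitem[CE26]{CE26} I.~Cunha and A.~Elduque, \emph{J-ternary algebras, structurable algebras, and Lie superalgebras}, Rev. R. Acad. Cienc. Exactas F\'is. Nat. Ser. A Mat. \textbf{120} (2026), article 59; arXiv:2506.18486.

\bibitem[Eld06]{Eld06} A.~Elduque, \emph{New simple Lie superalgebras in characteristic $3$}, J. Algebra \textbf{296} (2006), 196--233.

\bibitem[Eld07]{Eld07} A.~Elduque, \emph{Some new simple modular Lie superalgebras}, Pacific J. Math. \textbf{231} (2007), 337--359.

\bibitem[Jan03]{Jan03} J.C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[L75]{L75} O.~Loos, \emph{Jordan pairs}, Lecture Notes in Mathematics \textbf{460}, Springer, 1975.

\bibitem[Sme25]{Sme25} M.~Smet, \emph{Cubic norm pairs and hermitian cubic norm structures}, arXiv:2501.10426.

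\bibitem[Smi92]{Smi92} O.N.~Smirnov, \emph{Simple and semisimple structurable algebras}, Contemp. Math. \textbf{131}, Part~2, Amer. Math. Soc., 1992, 685--694.

\bibitem[Sta17]{Sta17} A.~Stavrova, \emph{$5$-Graded simple Lie algebras, structurable algebras, and Kantor pairs}, arXiv:1712.05288.

\bibitem[Ste61]{Ste61} R.~Steinberg, \emph{Automorphisms of classical Lie algebras}, Pacific J. Math. \textbf{11} (1961), 1119--1129.

\bibitem[ZSSS82]{ZSSS82} K.A.~Zhevlakov, A.M.~Slin'ko, I.P.~Shestakov and A.I.~Shirshov, \emph{Rings that are nearly associative}, Academic Press, 1982.

\end{thebibliography}
\end{document}
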